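\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem*{example}{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Per{\mathrm{Per}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Generic cocycles without minimality]
{Generic cocycles without minimality, and the uniform dichotomy in families}
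\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Avila--Bochi theorem on generic cocycles to every homeomorphism
of a compact metric space of finite dimension. For the generic continuous
linear cocycle, each ergodic measure is approximated, together with its
Lyapunov exponents and without loss of entropy, by ergodic measures whose
Oseledets splitting is dominated. Over a minimal base, we show that the
dichotomy between uniform hyperbolicity and uniform subexponential growth
holds at every parameter of a generic family of $\SL(2,\R)$-cocycles.
\end{abstract}


\maketitle

\section{Introduction}

Throughout, $f:K\to K$ is a homeomorphism of a compact metric space,
$d\ge2$, and $G$ is either $\SL(d,\R)$ or $\GL(d,\R)$.
A continuous map $A:K\to G$ defines a \emph{cocycle}, with products
$A_n(x)=A(f^{n-1}x)\cdots A(x)$.
A property is \emph{generic} if it holds on a residual subset of $C(K,G)$.
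By a measure we mean an invariant Borel probability.
An ergodic measure $\mu$ has entropy $h(\mu)$ and Lyapunov exponents
$\lambda_1(A,\mu)\ge\dots\ge\lambda_d(A,\mu)$.

Let $s_1(P)\ge s_2(P)\ge\cdots$ be the singular values of a matrix $P$.
For $1\le i<d$, a compact invariant set $S$ is \emph{$i$-dominated} for $A$ if
there are $C>0$ and $\theta\in(0,1)$ such that
$$
s_{i+1}(A_n(x))\le C\theta^n s_i(A_n(x))\quad\text{for all $x\in S$, $n\ge0$.}
$$
By \cite[theorem~A]{BG}, this happens if and only if there is a continuous
invariant splitting $\R^d=E_x\oplus F_x$ over $S$ in which $E$ has dimension $i$
and dominates $F$.
We call an ergodic measure $\mu$ \emph{dominated} if $\supp\mu$ is
$i$-dominated whenever $\lambda_i(A,\mu)>\lambda_{i+1}(A,\mu)$.
In other words, its Oseledets splitting is the finest dominated splitting over
its support. Measures on periodic orbits are always dominated.

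For $G=\SL(2,\R)$, $1$-domination is \emph{uniform hyperbolicity}.
The growth rate
$$
\Gamma(A,S)=\lim_{n\to\infty}\frac1n\log\max_{x\in S}\|A_n(x)\|
$$
is the supremum of $\lambda_1(A,\mu)$ over the ergodic measures on $S$
\cite{Sc}, and $A$ has \emph{uniform subexponential growth} if $\Gamma(A,K)=0$.

Suppose that $f$ is minimal and $K$ has finite dimension, that is, $K$ embeds
in a euclidean space. Avila and Bochi \cite{AB} proved that the generic
$\SL(2,\R)$-cocycle is then uniformly hyperbolic or has uniform
subexponential growth. Bochi \cite{B2} extended this to all $d$: generically,
every ergodic measure is dominated. As shown in \cite{AB}, the first statement
can fail for a non-minimal $f$, even one with a single minimal set.
We prove a theorem that contains both statements and needs no assumption on the
dynamics.

Call a Borel set \emph{thin} if it is null for every non-atomic ergodic measure.
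We say that $f$ has \emph{thin boundaries} if the open sets with thin boundary
form a basis of $K$. Every homeomorphism of a space of finite dimension has thin
boundaries (lemma~\ref{l.thin}). So does every homeomorphism with the
\emph{small boundary property}, which asks for a basis of open sets whose
boundaries are null for all measures.

\begin{thm}\label{t.approx}
Let $f$ be any homeomorphism of a compact metric space of finite dimension or,
more generally, any homeomorphism with thin boundaries.
For generic $A:K\to G$, every ergodic measure $\mu$ is the weak-$*$ limit of a
sequence of dominated ergodic measures $\mu_n$ such that:
\begin{itemize}
\item $\lambda_j(A,\mu_n)\to\lambda_j(A,\mu)$ for every $j$;
\item $\supp\mu_n\to\supp\mu$ in the Hausdorff metric;
\item $\liminf h(\mu_n)\ge h(\mu)$.
\end{itemize}
\end{thm}

If $\mu$ has a gap $\lambda_i>\lambda_{i+1}$, then so does $\mu_n$ for large $n$,
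and $\supp\mu_n$ is $i$-dominated. When $f$ is minimal this support is $K$, and
we recover the theorems quoted above. In general we get the following form of
the dichotomy.

\begin{coro}
Let $f$ be as in theorem~\ref{t.approx}. The generic $A:K\to\SL(2,\R)$ either has
uniform subexponential growth, or satisfies
$$
\Gamma(A,K)=\sup\{\Gamma(A,S);\ \text{$A$ is uniformly hyperbolic over $S$}\},
$$
where $S$ ranges over the non-empty compact invariant sets.
\end{coro}

Our second result strengthens the dichotomy over a minimal base: the cocycles
that violate it have infinite codimension.

\begin{thm}\label{t.families}
Let $f$ be minimal. Assume that $K$ has finite dimension or, more generally, that
$f$ has zero mean dimension. Let $T$ be any compact metric space.
For generic $A\in C(T\times K,G)$ and for \emph{every} $t\in T$, all ergodic
measures are dominated for $A(t,\cdot)$.
In particular, if $G=\SL(2,\R)$, then each member of the generic family is
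uniformly hyperbolic or has uniform subexponential growth.
\end{thm}

From \cite{AB,B2} one only obtains a residual set of parameters $t$. The
difficulty is at the boundary of uniform hyperbolicity, which a family may be
unable to avoid. Theorem~\ref{t.families} and upper semicontinuity show that a
generic $\SL(2,\R)$-family reaches this boundary with all exponents tending to zero.
Theorem~\ref{t.families} is a case of a more general statement.

\begin{thm}\label{t.compact}
Let $f$ have thin boundaries. Let $\cF$ be a compact set of measures on which
$\nu\mapsto\supp\nu$ is continuous. Assume that for each $\nu\in\cF$ the set
$\supp\nu$ is infinite and $\nu$-almost every orbit is dense in it.
Then, for generic $A:K\to G$, every ergodic member of $\cF$ is dominated.
\end{thm}

For instance, let $f$ be the full shift on two symbols. A H\"older potential has
a unique equilibrium state, which is ergodic and fully supported \cite{Bw}.
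By uniqueness, it depends continuously on the potential in the uniform norm, so
these measures form a countable union of compact sets. Hence the generic
$\SL(2,\R)$-cocycle is uniformly hyperbolic, or has zero exponents for all
H\"older equilibrium states simultaneously.

\smallskip

One would like to conclude in theorem~\ref{t.approx} that $\mu$ itself is
dominated. This is false, and for the same reason compactness cannot be dropped
from theorem~\ref{t.compact}.

\begin{example}
Over the full shift on two symbols, consider the open set of
$\SL(2,\R)$-cocycles that are hyperbolic at one fixed point and elliptic at the
other. None of them is uniformly hyperbolic. Nevertheless, the generic one has a
fully supported ergodic measure with $\lambda_1>0$.
The proof is at the end of \S\ref{s.measures}.
\end{example}

We do not characterize the homeomorphisms for which, generically, all ergodic
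measures are dominated.

For a single ergodic measure, generic domination is due to Bochi \cite{B1} and
Bochi and Viana \cite{BV}, following Ma\~n\'e.
Theorem~\ref{t.approx} is an analogue of the approximation theorems of Katok
\cite{Kat}, of Kalinin \cite{Kal} for H\"older cocycles over hyperbolic systems,
and of Abdenur, Bonatti and Crovisier \cite{ABC} for $C^1$-generic
diffeomorphisms. Those results rest on closing lemmas, whereas our base may have
no periodic orbits. For a particular continuous cocycle, approximation of
exponents can fail even over a hyperbolic base \cite{B3}.
As for families, Avila, Bochi and Damanik \cite{ABD} constructed special paths of
cocycles conjugate to rotations, and Damanik and Lenz \cite{DL} proved uniformity
at all energies for generic Schr\"odinger cocycles over Boshernitzan subshifts.

We follow the scheme of \cite{B1,BV,AB,B2}. We work at a continuity point of a
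semicontinuous function, and we lower exponents by rotating an expanded direction
onto a less expanded one in the middle of a tall tower. We add two ingredients.
First, the rotation is stopped as soon as the norm has dropped by a prescribed
exponential factor. This keeps it from destroying domination
(lemmas~\ref{l.safe} and~\ref{l.block}). Second, we only lower the exponents of
measures close to a given ergodic one, and we pass to a limit as the
perturbation becomes sparser (proposition~\ref{p.main}).

\section{Exponents and invariant measures}\label{s.measures}

Here we collect some facts about approximation of measures.
Let $\cM$ be the compact convex set of all measures, and let $\Per$ be the set
of periodic points. A \emph{periodic measure} is a measure on one periodic orbit.
Put
$$
\sigma_j(P)=\log\|{\wedge^j}P\|=\log\big(s_1(P)\cdots s_j(P)\big),\qquad
\sigma_0=0,\qquad \sigma=\sigma_1+\dots+\sigma_d,
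$$
and, for $\nu\in\cM$,
$$
L_j(A,\nu)=\lim_n\frac1n\int\sigma_j(A_n)\,d\nu=\inf_n\frac1n\int\sigma_j(A_n)\,d\nu,
\qquad L=L_1+\dots+L_d .
$$
If $\nu$ is ergodic then $L_j=\lambda_1+\dots+\lambda_j$.
Each $L_j$ is upper semicontinuous in $(A,\nu)$, and is bounded and affine in $\nu$.
It follows that if $\nu_n\to\mu$ and $\liminf L(A,\nu_n)\ge L(A,\mu)$, then
$L_j(A,\nu_n)\to L_j(A,\mu)$ for every $j$.

We will use that domination is robust \cite[appendix~B.1]{BDV}: if $S$ is
$i$-dominated for $A$, then so is every compact invariant set in some
neighborhood of $S$, for every cocycle close enough to $A$.

\begin{lemma}\label{l.components}
Let $\mu$ be ergodic and $\nu_n\to\mu$. Let $u_1,\dots,u_r:\cM\to\R$ be bounded,
affine and upper semicontinuous, with $\liminf_n u_a(\nu_n)\ge u_a(\mu)$ for each $a$.
Let $E$ be an invariant Borel set with $\inf_n\nu_n(E)>0$. Then there are ergodic
measures $\mu_n\to\mu$ such that $\mu_n(E)=1$ and $u_a(\mu_n)\to u_a(\mu)$ for each $a$.
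\end{lemma}

\begin{proof}
Let $\tau_n$ be the ergodic decomposition of $\nu_n$, a probability on $\cM$.
Any limit point of $(\tau_n)$ has the extreme point $\mu$ as barycenter, so
$\tau_n\to\delta_\mu$. Let $u=u_a$. Since $u$ is bounded and upper semicontinuous,
$\int(u-u(\mu))^+\,d\tau_n\to0$. Affine upper semicontinuous functions obey the
barycenter formula $\int u\,d\tau_n=u(\nu_n)$ \cite[\S10]{P}. Therefore
$\int|u-u(\mu)|\,d\tau_n\to0$. The ergodic measures that give full measure to $E$
have $\tau_n$-measure $\nu_n(E)$, so we can choose $\mu_n$ among them.
\end{proof}

The next lemma is a variant of a construction of Downarowicz \cite{D}.

\begin{lemma}\label{l.entropy}
There are bounded, affine, upper semicontinuous functions
$0\le h_1\le h_2\le\cdots$ on $\cM$ that converge pointwise to $h$.
\end{lemma}

\begin{proof}
Let $(g_l)$ be dense in $C(K,\R)$. Let $\xi_p$ be the partition of $K\times\R/\Z$
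generated by the sets $\{(x,y);\ y+g_l(x)\in[0,1/2)\bmod1\}$, $l\le p$.
Let $h_p(\nu)$ be the entropy of $f\times\mathrm{id}$ with respect to $\xi_p$ and
$\nu\times\mathrm{Leb}$. This function is bounded and affine. The boundaries of
$\xi_p$ are null for every $\nu\times\mathrm{Leb}$, so $h_p$ is an infimum of
continuous functions. The partitions $\xi_p$ increase and separate points, so
$h_p(\nu)$ increases to the entropy of $\nu\times\mathrm{Leb}$, which is $h(\nu)$.
\end{proof}

Periodic orbits are dealt with by the following lemma, a cocycle counterpart of
the control of exponents in \cite{ABC}.

\begin{lemma}\label{l.periodic}
Let $\cO$ be a set of periodic measures. For generic $A$, every
$\mu\in\overline{\cO}$ is the limit of measures $\nu_n\in\cO$ with
$L(A,\nu_n)\to L(A,\mu)$.
\end{lemma}

\begin{proof}
Let $\rho(P)=\bigotimes_{j=1}^d\wedge^jP$, so that $\log\|\rho(P)\|=\sigma(P)$.
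If $\nu$ is the measure on the orbit of a point $x=f^qx$, then $qL(A,\nu)$ is the
logarithm of the spectral radius of $\rho(A_q(x))$. This is continuous in $A$.
So for each set $\cN$ that meets $\cO$, taken from a countable basis of open sets
of $\cM$, the function
$$
\alpha_\cN(A)=\sup\{L(A,\nu);\ \nu\in\cO\cap\cN\}
$$
is lower semicontinuous. The generic $A$ is a continuity point of all of them.
For such an $A$ it suffices to show that $\alpha_\cN(A)\ge L(A,\mu)$ whenever
$\mu\in\cN\cap\overline\cO$. If $\mu$ is a limit of members of $\cO$ of bounded
period, this follows from continuity of the spectral radius. So assume that
$\nu\in\cO\cap\cN$ tends to $\mu$ along a sequence whose periods $q$ tend to infinity.

Fix a small $\eps>0$. The entries of $\rho(R)$ are polynomials in $R$ of degree at
most $d^2$. By equivalence of norms in finite dimension, there is $c=c(\eps,d)>0$
such that every polynomial $\phi$ of degree at most $d^2$ on the space of
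$d\times d$ matrices satisfies
\begin{equation}\label{e.poly}
\max_{\|R-\Id\|\le\eps}|\phi(R)|\ge c\max_{R\in\mathrm{O}(d)}|\phi(R)| .
\end{equation}
Given invertible $P_1,\dots,P_r$, write $P_a=U_aD_aV_a$ with $U_a,V_a$ orthogonal
and $D_a$ diagonal with positive non-increasing entries.
For $R_a=V_{a+1}^{-1}U_a^{-1}$, where $V_{r+1}=V_1$, the product
$R_rP_r\cdots R_1P_1$ is conjugate to $D_r\cdots D_1$. Hence the trace of its image
under $\rho$ is at least $\prod_a\|\rho(P_a)\|$. Apply \eqref{e.poly} to
$R_1,\dots,R_r$ in turn, and then normalize the determinants. Reducing $c$, we find
$R_a\in\SL(d,\R)$ with $\|R_a-\Id\|=O(\eps)$ and
\begin{equation}\label{e.trace}
|\tr\rho(R_rP_r\cdots R_1P_1)|\ge c^r\prod_a\|\rho(P_a)\| .
\end{equation}

Now fix $n$ and let $r=\lfloor q/n\rfloor$. By averaging, the orbit carrying $\nu$
has a point $x$ with $\sum_{a=0}^{r-1}\sigma(A_n(f^{an}x))\ge r\int\sigma(A_n)\,d\nu$.
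Write $A_q(x)=P_r\cdots P_1$, where the blocks $P_a$ have length $n$, except that the
last one has length in $[n,2n)$. Multiply $A$ on the left by $R_a$ at the last
point of the $a$-th block. These points are distinct, so this extends to a cocycle
$\tilde A$ that is $O(\eps)$-close to $A$. By \eqref{e.trace},
$$
\alpha_\cN(\tilde A)\ge L(\tilde A,\nu)\ge
\frac rq\Big(\int\sigma(A_n)\,d\nu+\log c\Big)-O(n/q).
$$
As $\nu\to\mu$, the right side tends to a limit that is at least
$L(A,\mu)+\frac1n\log c$. Taking first $n$ and then $q$ large, we get
$\alpha_\cN(\tilde A)\ge L(A,\mu)-\eps$. Since $\eps$ is arbitrary and $\alpha_\cN$ is
continuous at $A$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the example]
We use a category argument in the manner of Sigmund \cite{Si}. Here $L=L_1$.
For a cylinder $U$, let $\cO_U$ be the set of periodic measures with $\nu(U)>0$.
Any periodic measure is a limit of members of $\cO_U$: repeat its word many times,
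and then insert the word of $U$. Let $A$ belong to the open set of the example
and satisfy lemma~\ref{l.periodic} for all the sets $\cO_U$.
Take $c>0$ smaller than the exponent of the hyperbolic fixed point, and let $\cP$ be
the closure of the set of periodic measures with $L(A,\cdot)>c$.
Then $\cP$ is non-empty and compact, and $L(A,\cdot)\ge c$ on it.
By lemma~\ref{l.periodic}, each open set $\{\nu;\ \nu(U)>0\}$ has dense intersection
with $\cP$. So does the $G_\delta$ set of ergodic measures. By Baire's theorem,
$\cP$ contains a fully supported ergodic measure.
\end{proof}

\section{Perturbations that preserve domination}\label{s.perturbation}

In this section we fix a cocycle $A$, an index $1\le i<d$, and $\eps\in(0,1)$.
Our goal is to lower $\sigma_i$ along a segment of orbit (lemma~\ref{l.block}) in a
way that does not destroy $i$-domination (lemma~\ref{l.safe}).

Write $\hat P=\wedge^iP$. The two largest singular values of $\hat P$ satisfy
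\begin{equation}\label{e.wedge}
s_1(\hat P)=e^{\sigma_i(P)},\qquad
\frac{s_2(\hat P)}{s_1(\hat P)}=\frac{s_{i+1}(P)}{s_i(P)},\qquad
s_2(\hat P)^2\le e^{\sigma_{i-1}(P)+\sigma_{i+1}(P)} ,
\end{equation}
the last bound being equal to $s_1(\hat P)s_2(\hat P)$.
A \emph{pattern} of length $N$ is a sequence $W=(W_0,\dots,W_{N-1})$ of antisymmetric
matrices with $\|W_j\|\le\eps$. We put
$$
A^W(x)=e^{W_{N-1}}A(f^{N-1}x)\cdots e^{W_0}A(x).
$$
Let $D_i=D_i(A)$ be the set of points whose orbit closure is $i$-dominated.
It is an invariant $F_\sigma$ set.

The first lemma is a version of \cite[proposition~7.1]{BV} and of its use in
\cite[\S3]{B2}. We include a short proof.

\begin{lemma}\label{l.hinge}
There are closed sets $H_1,H_2,\ldots\subset K$ such that:
\begin{enumerate}
\item[(a)] the orbit of every $x\notin D_i$ meets $\bigcup_m\interior H_m$;
\item[(b)] if $x\in H_m$ and $E,F\subset\R^d$ are subspaces of dimensions $i$ and $d-i$,
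then $A^W(x)(E)\cap F\ne\{0\}$ for some pattern $W$ of length $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a small $\delta\in(0,1/2)$, let
$$
H_m=\Big\{x;\ \frac{s_{i+1}(A_m(x))}{s_i(A_m(x))}\ge\delta^{-2}(1+\delta)^{-m}\Big\}.
$$
If an orbit misses every $\interior H_m$, then the opposite weak inequality holds on its
closure for all $m$. This proves (a).

Let $x\in H_m$; note that $m\ge2$. Put $P=A_m(x)$. By counting dimensions, there are
unit vectors $v\in E$ and $w\in P^{-1}(F)$ with $\|Pv\|\le s_i(P)$ and
$\|Pw\|\ge s_{i+1}(P)$. Let $v_j=A_j(x)v$ and $w_j=A_j(x)w$.
We will send $v$ into the line of $w_m\in F$.

If the lines of $v_j$ and $w_j$ make an angle at most $\eps$ for some $1\le j\le m$,
then one rotation does this. Otherwise $\|v_j+tw_j\|\ge t\|w_j\|\sin\eps$ for all such $j$
and all $t\ge0$. In that case let $u_0=v$, $u_m=w_m$, and
$$
u_j=v_j+\delta(1+\delta)^{j-1}w_j\quad\text{for $0<j<m$.}
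$$
The sine of the angle between the lines of $A(f^jx)u_j$ and $u_{j+1}$ is at most
$\delta\|A(x)\|\|A(x)^{-1}\|$ for $j=0$, at most $\delta/\sin\eps$ for $0<j<m-1$, and at most
$$
\frac{\|v_m\|}{\delta(1+\delta)^{m-2}\|w_m\|}\le\delta(1+\delta)^2
$$
for $j=m-1$. If $\delta$ is small enough in terms of $A$ and $\eps$, all these angles are at
most $\eps$. Let $e^{W_j}$ be the corresponding rotations.
\end{proof}

A \emph{window} for a pattern $W$ of length $N$ is an interval $[t,t+m)\subset[0,N)$ outside
which $W_j=0$. Given a window, we write
$$
A^W(x)=ZYX,\quad\text{where}\quad X=A_t(x),\quad Z=A_{N-t-m}(f^{t+m}x),
$$
and we define
$$
Q(x)=\max\big\{s_1(\hat Z)s_2(\hat X),\ s_2(\hat Z)s_1(\hat X)\big\}.
$$
The number $Q(x)$ depends on the window but not on the matrices $W_j$. Since each $e^{W_j}$ is
orthogonal, $\|\hat Y\|$ is bounded in terms of $A$ and $m$.
We say that $W$ is \emph{$(k,R)$-safe at $x$} if either $W=0$, or $W$ has a window of length at
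most $k$ for which
$$
\|{\wedge^i}A^W(x)\|\ge R\,Q(x).
$$
A cocycle $\tilde A$ is a \emph{$(k,R)$-safe perturbation} of $A$ if there are $N\in\N$ and
$B\subset K$ with the following properties. The sets $B,fB,\dots,f^{N-1}B$ are disjoint, and
$\tilde A=A$ outside their union. For each $x\in B$ there is a pattern $W$ of length $N$,
$(k,R)$-safe at $x$, with $\tilde A(f^jx)=e^{W_j}A(f^jx)$ for $0\le j<N$.

\begin{lemma}\label{l.safe}
Let $S$ be $i$-dominated for $A$, and let $k\in\N$. There is $R>0$ such that $S$ is
$i$-dominated for every $(k,R)$-safe perturbation of $A$.
\end{lemma}

\begin{proof}
Below, the constants $C_0,C_1,\ldots\ge1$ depend only on $A$, $S$ and $k$.
By \eqref{e.wedge} and \cite{BG}, the cocycle $\hat A$ has over $S$ a dominated splitting
$\wedge^i\R^d=E_x\oplus F_x$ with $\dim E_x=1$. Give the fibers the euclidean norms that make
$E_x$ and $F_x$ orthogonal and agree with the usual norm on each. They are uniformly equivalent
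to the usual norm. A linear map $M$ between two fibers has four blocks with respect to the
splitting. Let $a(M)$ be the norm of the block from $E$ to $E$, and let $b(M)$ be the largest
norm of the other three.

If $P=A_n(x)$ with $x\in S$, then $\hat P$ is block diagonal and, for some fixed $\theta<1$,
$$
a(\hat P)\le s_1(\hat P),\qquad b(\hat P)\le C_0\theta^na(\hat P),\qquad
b(\hat P)\le C_1s_2(\hat P).
$$
The last inequality holds because, in the new norms, $a(\hat P)$ and $b(\hat P)$ are two of the
singular values, and the smaller of them is at least $b(\hat P)/C_0$.

Let $W\ne0$ be $(k,R)$-safe at $x\in S$, and let $M=\wedge^iA^W(x)=\hat Z\hat Y\hat X$.
The inequalities above give $b(M)\le C_2Q(x)$. On the other hand,
$RQ(x)\le C_3(a(M)+b(M))$. So if $R$ is large then
$$
b(M)\le\frac{a(M)}{48\,C_0}.
$$
Fix such an $R$. Call a map $M$ \emph{steep} if $b(M)\le a(M)/48$, and choose $n_1$ with
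$C_0\theta^{n_1}\le1/48$. Then $\hat A_{n_1}(y)$ is steep for all $y\in S$. The map
$\wedge^iA^W(x)\,\hat A_n(f^{-n}x)$ is also steep, for any $n\ge0$.

Let $\tilde A$ be a $(k,R)$-safe perturbation, and consider an orbit in $S$. It consists of
passages of length $N$ with non-zero safe patterns, separated by unperturbed stretches. Cut
each stretch into pieces of length $n_1$, attaching any remainder to the next passage. The orbit
is now divided into segments of length at most $N+n_1$, and the product of $\wedge^i\tilde A$
along each of them is steep.

We finish with the usual cone argument, in the new norms. A steep map $M$ preserves the cone of
vectors $v+w\in E\oplus F$ with $\|w\|\le\|v\|$, and on this cone it multiplies $\|v\|$ by at least
$a(M)/2$. Moreover $s_1(M)\le2a(M)$ and $s_2(M)\le3b(M)\le a(M)/16$. So a product
$\Pi=M_r\cdots M_1$ of steep maps satisfies
$$
s_1(\Pi)\ge2^{-r}\prod_ja(M_j),\qquad s_1(\Pi)s_2(\Pi)\le8^{-r}\prod_ja(M_j)^2,
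$$
and hence $s_2(\Pi)/s_1(\Pi)\le2^{-r}$. Up to two end factors of bounded length,
$\wedge^i\tilde A_n(x)$ is such a product, with $r\ge n/(N+n_1)-2$. By \eqref{e.wedge}, $S$ is
$i$-dominated for $\tilde A$.
\end{proof}

For the last lemma, suppose we are given numbers $\ell_0=0,\ell_1,\dots,\ell_d$ such that
$$
\kappa=\tfrac1{24}\,(2\ell_i-\ell_{i-1}-\ell_{i+1})>0,
$$
a continuous function $\psi\ge0$, and a constant $C$ such that
\begin{equation}\label{e.upper}
\sigma_j(A_n(x))\le n\ell_j+\psi_n(x)+C\quad\text{for all $x$, $n$, $j$,}
\end{equation}
where $\psi_n=\sum_{t=0}^{n-1}\psi\circ f^t$. Given $k$ and $N$, call a point $x$ \emph{good} if:
\begin{itemize}
\item[(G1)] $\psi_N(x)\le\kappa N$;
\item[(G2)] $f^tx\in H_m$ for some $m\le k$ and some $t$ with $N/3\le t\le2N/3-m$.
\end{itemize}
The good points form a closed set.

\begin{lemma}\label{l.block}
Fix $k$, and let $N$ be large enough. For each $x_0\in K$ there are an open neighborhood $V$ and a
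pattern $W$ of length $N$, with a window of length at most $k$, such that for every $x\in V$:
\begin{enumerate}
\item[(a)] $sW$ is $(k,e^{\kappa N/2})$-safe at $x$ for all $s\in[0,1]$;
\item[(b)] if $x$ is good then $\sigma_i(A^W(x))\le N(\ell_i-\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_0$ is not good, take $W=0$ and let $V$ contain no good points. Assume that $x_0$ is good, and
use the window $[t,t+m)$ given by (G2). The terms $O(1)$ below are independent of $N$ and $x_0$.
By \eqref{e.wedge} and \eqref{e.upper},
$$
\log s_1(\hat X)\le t\ell_i+\psi_t(x_0)+C,\qquad
\log s_2(\hat X)\le t(\ell_i-12\kappa)+\psi_t(x_0)+C,
$$
and similarly for $Z$. Both $X$ and $Z$ are products of at least $N/3$ matrices. So (G1) gives
\begin{equation}\label{e.Q}
\log Q(x_0)\le N(\ell_i-3\kappa)+O(1).
\end{equation}

Let $E$ be the image under $X$ of the span of its $i$ most expanded singular vectors. Let $F$ be
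the span of the $d-i$ least expanded singular vectors of $Z$. The singular value decompositions give
$\hat X=X'+X''$ and $\hat Z=Z'+Z''$, where $X'$ and $Z'$ are the leading rank one terms,
$\|X''\|=s_2(\hat X)$, and $\|Z''\|=s_2(\hat Z)$. The image of $X'$ is $\wedge^iE$, and $Z'$ factors
through the $i$-th exterior power of the orthogonal projection onto $F^\perp$.
By lemma~\ref{l.hinge}, there is a pattern $W^*$ with our window such that $Y(E)\cap F\ne\{0\}$.
Then $Z'\hat YX'=0$, so
$$
\|{\wedge^i}A^{W^*}(x_0)\|=\|Z''\hat Y\hat X+Z'\hat YX''\|\le2\|\hat Y\|\,Q(x_0).
$$
By \eqref{e.Q}, for large $N$ this is less than $e^{N(\ell_i-2\kappa)}$.

Let $s_0$ be the least $s\in[0,1]$ for which $\sigma_i(A^{sW^*}(x_0))\le N(\ell_i-2\kappa)$, and put
$W=s_0W^*$. The inequality in (b) holds strictly at $x_0$, hence it holds near $x_0$.
If $s_0=0$ then (a) is trivial. If $s_0>0$ then, by \eqref{e.Q} again,
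$$
\|{\wedge^i}A^{sW}(x_0)\|\ge e^{N(\ell_i-2\kappa)}>e^{\kappa N/2}Q(x_0)
\quad\text{for all $s\in[0,1]$.}
$$
By compactness of $[0,1]$, the inequality between the outer terms persists on a neighborhood of $x_0$.
\end{proof}

\section{Towers}

The aim of this section is lemma~\ref{l.tower}. We first check that finite dimension implies thin
boundaries. This is essentially the general position argument of \cite[\S4]{AB}, where the
conclusion is stated for maps without periodic points.

\begin{lemma}\label{l.thin}
If $K$ has finite dimension then $f$ has thin boundaries.
\end{lemma}

\begin{proof}
Assume $K\subset\R^n$. Take integers $j_0,\dots,j_n$ and disjoint closed sets $V_0,\dots,V_n$, and let
$X=\bigcap_lf^{-j_l}(V_l)$. Consider the functions $g\in C(K,\R)$ for which the map
$$
(g\circ f^{j_0},\dots,g\circ f^{j_n}):X\to\R^{n+1}
$$
has no zero. They form an open set, which is also dense. Indeed, for any $g$ we can approximate this
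map by a polynomial map $\R^n\to\R^{n+1}$. The image of the latter has measure zero, so a small
translate of it misses the origin. Since the compact sets $f^{j_l}(X)$ are disjoint, Tietze's theorem
realizes the new map by a small change of $g$.

Let the $V_l$ range over closures of members of a countable basis, and the $j_l$ over $\Z$. We find
that for generic $g$ no orbit contains $n+1$ distinct zeros of $g$. By Poincar\'e recurrence,
$g^{-1}(0)$ is then thin. If $g$ is also close to $r-\mathrm{dist}(x,\cdot)$, with $r>0$ small, then
$\{g>0\}$ is a small neighborhood of $x$ with thin boundary.
\end{proof}

Our towers only need to cover a fixed fraction of each measure, so the standard greedy choice of
markers is enough.

\begin{lemma}\label{l.tower}
Let $f$ have thin boundaries, and let $\cK\subset\cM$ be a compact set with $\nu(\Per)\le1/10$ for all
$\nu\in\cK$. Given $N\in\N$ and an open cover $\cV$ of $K$, there are disjoint open sets
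$B_1,\dots,B_r$, each contained in a member of $\cV$, and a continuous $\chi:K\to[0,1]$ with support
in $B=\bigcup B_l$, such that:
\begin{itemize}
\item $B,fB,\dots,f^{N-1}B$ are disjoint;
\item $N\,\nu\{\chi=1\}>2/5$ for every $\nu\in\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $K\setminus\Per$ by open sets $V_1,V_2,\ldots$ with thin boundary, each contained in a member of
$\cV$ and satisfying $V_l\cap f^jV_l=\varnothing$ for $0<|j|<N$. Define inductively
$$
B'_l=V_l\setminus\bigcup_{l'<l}\ \bigcup_{|j|<N}f^jB'_{l'} .
$$
These sets are disjoint and have thin boundaries. Their union $B'$ is disjoint from $f^jB'$ for
$0<|j|<N$, and $\bigcup_{|j|<N}f^jB'$ contains $K\setminus\Per$. Let $B_l=\interior B'_l$ and
$O=\bigcup_lB_l$. By ergodic decomposition, a thin subset of $K\setminus\Per$ is null for every measure.
Therefore
$$
\nu(O)\ge\nu(B'\setminus\Per)\ge\frac{9/10}{2N-1}>\frac2{5N}\quad\text{for $\nu\in\cK$.}
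$$
Write $O$ as an increasing union of open sets $O_p$ with $\overline{O_p}\subset O$. The sets
$\{\nu;\ \nu(O_p)>2/(5N)\}$ are open and cover $\cK$, so one of them contains $\cK$. For this $p$, take
$\chi$ equal to $1$ on $O_p$ and with support in $O$. Finitely many of the $B_l$ cover that support.
\end{proof}

\section{Proofs of the theorems}

From now on $f$ has thin boundaries. Let $\cS$ be the compact space of non-empty compact invariant sets,
with the Hausdorff metric. For a compact set $\cC\subset\cM\times\cS$, put
$$
\cC_i(A)=\{\nu;\ \text{$(\nu,S)\in\cC$ for some $S$ that is not $i$-dominated for $A$}\}.
$$
By robustness of domination, the set of pairs $(A,\nu)$ with $\nu\in\cC_i(A)$ is closed.
Fix a countable family $\mathfrak N$ of closed subsets of $\cM$ that contains a basis of neighborhoods of
each point. The three theorems will follow from the next statement.

\begin{prop}\label{p.main}
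Let $\cC\subset\cM\times\cS$ be compact, with $\nu(\Per)\le1/10$ for all $(\nu,S)\in\cC$. The generic $A$
has the following property. For every $i$ and every ergodic $\mu\in\cC_i(A)$ with
$\lambda_i(A,\mu)>\lambda_{i+1}(A,\mu)$, there are $\nu_n\in\cC_i(A)$ such that
$$
\nu_n\to\mu,\qquad L(A,\nu_n)\to L(A,\mu),\qquad\nu_n(D_i(A))\ge\tfrac1{100}.
$$
\end{prop}

\begin{proof}
For $\cN\in\mathfrak N$ and $1\le i<d$, the function
$$
\beta_{\cN,i}(A)=\max\{L(A,\nu);\ \nu\in\cC_i(A)\cap\cN\}\in[-\infty,\infty)
$$
is upper semicontinuous. Let $A$ be a continuity point of all these functions; this is a generic condition.
Suppose that the conclusion fails for some $i$ and $\mu$. Then there are $\eta>0$ and a neighborhood
$\cN\in\mathfrak N$ of $\mu$ such that $\nu(D_i(A))<1/100$ for every $\nu$ in the compact set
$$
\Sigma=\{\nu\in\cC_i(A)\cap\cN;\ L(A,\nu)\ge L(A,\mu)-\eta\}.
$$
This remains true if $\eta$ and $\cN$ are reduced.

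\smallskip\noindent\emph{Choice of constants.}
Let $\ell_j=L_j(A,\mu)$. The number $\kappa$ of \S\ref{s.perturbation} is then
$(\lambda_i(A,\mu)-\lambda_{i+1}(A,\mu))/24>0$. We can assume that $8(d+1)\eta<\kappa$.
By the $L^1$ convergence in Kingman's theorem, there is $n_0$ such that
$$
\psi=\sum_{j=1}^d\Big|\frac{\sigma_j(A_{n_0})}{n_0}-\ell_j\Big|
$$
satisfies $\int\psi\,d\mu<\eta$. Reducing $\cN$, we have $\int\psi\,d\nu<\eta$ for all $\nu\in\cN$.
Cutting $A_n(x)$ into blocks of length $n_0$ in the $n_0$ possible ways and averaging, we get
$\sigma_j(A_n(x))\le\frac1{n_0}\sum_{t=0}^{n-1}\sigma_j(A_{n_0}(f^tx))+O(1)$. So \eqref{e.upper} holds.

Since $\beta_{\cN,i}$ is continuous at $A$, there is $\eps\in(0,1)$ such that
\begin{equation}\label{e.continuity}
\beta_{\cN,i}(\tilde A)\ge L(A,\mu)-\eta
\quad\text{whenever}\quad\sup_x\|\tilde A(x)A(x)^{-1}-\Id\|\le\eps .
\end{equation}
Let $H_m$ be given by lemma~\ref{l.hinge} for this $\eps$, and consider the increasing sequence of open sets
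$$
U_k=\bigcup_{t=0}^k\bigcup_{m=1}^kf^{-t}(\interior H_m).
$$
By lemma~\ref{l.hinge}(a) and Poincar\'e recurrence, $\lim_k\nu(U_k)\ge1-\nu(D_i(A))$ for every measure $\nu$.
Since $\Sigma$ is compact, we can fix $k$ such that
\begin{equation}\label{e.U}
\nu(U_k)>\tfrac{99}{100}\quad\text{for all $\nu\in\Sigma$.}
\end{equation}
From here on, the constants implied by $O(\cdot)$ are independent of $N$.

\smallskip\noindent\emph{The perturbations.}
For each large $N$, lemma~\ref{l.block} provides an open cover of $K$, with a pattern attached to each member.
Apply lemma~\ref{l.tower} to this cover and to the projection of $\cC$ to $\cM$. Let $W^l$ be the pattern of a
member that contains $B_l$. Define
$$
A^{(N)}(f^jx)=\exp\big(\chi(x)W^l_j\big)A(f^jx)\quad\text{for $x\in B_l$, $0\le j<N$,}
$$
and $A^{(N)}=A$ elsewhere. This is a continuous cocycle, and it is a $(k,e^{\kappa N/2})$-safe perturbation of $A$.
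It differs from $A$ only in the windows, so on a set of measure at most $k/N$ for every measure.

By \eqref{e.continuity}, there are pairs $(\nu_N,S_N)\in\cC$ such that $\nu_N\in\cN$, the set $S_N$ is not
$i$-dominated for $A^{(N)}$, and
\begin{equation}\label{e.high}
L(A^{(N)},\nu_N)\ge L(A,\mu)-\eta .
\end{equation}
We restrict $N$ to a subsequence along which $(\nu_N,S_N)\to(\nu,S)\in\cC$.

\smallskip\noindent\emph{The limit $\nu$ belongs to $\Sigma$.}
Clearly $\nu\in\cN$. Suppose that $S$ is $i$-dominated for $A$. Then so is the maximal invariant subset $S'$ of a
small closed neighborhood of $S$. By lemma~\ref{l.safe}, $S'$ is $i$-dominated for $A^{(N)}$ when $N$ is large.
But $S_N\subset S'$ for large $N$, a contradiction. Thus $\nu\in\cC_i(A)$. Next, for each fixed $n$,
$$
L(A^{(N)},\nu_N)\le\frac1n\int\sigma(A^{(N)}_n)\,d\nu_N\le\frac1n\int\sigma(A_n)\,d\nu_N+O(n/N).
$$
Let $N\to\infty$ and then $n\to\infty$. By \eqref{e.high} we get $L(A,\nu)\ge L(A,\mu)-\eta$. So $\nu\in\Sigma$.
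As $U_k$ is open, \eqref{e.U} gives $\nu_N(U_k)>99/100$ for large $N$.

\smallskip\noindent\emph{The exponents of $\nu_N$ drop.}
Let $J_1$ and $J_2$ be the sets of points of $B$ at which (G1) and (G2) fail, respectively. The levels of the tower
are disjoint, so
$$
\kappa N\nu_N(J_1)\le\int_B\psi_N\,d\nu_N\le\int\psi\,d\nu_N<\eta<\frac\kappa{24}.
$$
If $x\in J_2$ then $f^tx\notin U_k$ for all integers $t\in[N/3,\,2N/3-2k]$. For large $N$ there are at least $N/4$
such integers, so $\frac N4\nu_N(J_2)<\frac1{100}$. Hence the set $J$ of good points at which $\chi=1$ satisfies
\begin{equation}\label{e.J}
N\nu_N(J)>\tfrac25-\tfrac1{24}-\tfrac1{25}>\tfrac14 .
\end{equation}

Cut a segment of orbit $x,fx,\dots,f^{n-1}x$ into pieces of three kinds: the complete passages through the tower that
start in $J$; the parts of the windows of the other passages that lie in the segment; and the remaining intervals, on
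which $A^{(N)}=A$. There are $O(n/N+1)$ pieces. We bound $\sigma_i$ on the first kind by lemma~\ref{l.block}(b), on the
second by $O(1)$, and on the third by \eqref{e.upper}. Since $\psi\ge0$, this gives
$$
\sigma_i(A^{(N)}_n(x))\le n\ell_i+\psi_n(x)-\kappa N\,\#\{0\le t\le n-N;\ f^tx\in J\}+O(n/N+1).
$$
For $j\ne i$ we cut at the windows of all passages, and obtain
$$
\sigma_j(A^{(N)}_n(x))\le n\ell_j+\psi_n(x)+O(n/N+1).
$$
Add these inequalities, integrate with respect to $\nu_N$, divide by $n$, and let $n\to\infty$. By \eqref{e.J},
$$
L(A^{(N)},\nu_N)\le L(A,\mu)+d\eta-\frac\kappa4+O(1/N).
$$
Since $(d+1)\eta<\kappa/8$, this contradicts \eqref{e.high} for large $N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.compact}]
The set $\cC=\{(\nu,\supp\nu);\ \nu\in\cF\}$ is compact, and $\nu(\Per)=0$ for $\nu\in\cF$. Let $A$ satisfy
proposition~\ref{p.main}. If $\nu\in\cC_i(A)$, then $\nu$-almost every orbit closure equals $\supp\nu$, which is not
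$i$-dominated. So $\nu(D_i(A))=0$, and no sequence as in the proposition can exist. Hence no ergodic $\mu\in\cC_i(A)$
has $\lambda_i(A,\mu)>\lambda_{i+1}(A,\mu)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t.families}]
If $K$ is finite there is nothing to prove. Otherwise consider $\mathrm{id}\times f$ on $T\times K$. Mean dimension
vanishes for identity maps and on spaces of finite dimension, and it is subadditive under products \cite{LW}. So
$\mathrm{id}\times f$ has zero mean dimension. By a theorem of Lindenstrauss \cite[theorem~6.2]{L}, a system of zero mean
dimension with an infinite minimal factor has the small boundary property. Thus $\mathrm{id}\times f$ has thin boundaries.
The measures $\delta_t\times\nu$, with $t\in T$ and $\nu$ invariant under $f$, form a compact set. The support of
$\delta_t\times\nu$ is $\{t\}\times K$, and every orbit in it is dense in it. Now apply theorem~\ref{t.compact}.
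\end{proof}

\begin{proof}[Proof of theorem~\ref{t.approx}]
Let $K_1,K_2,\ldots$ be the maximal invariant subsets of the finite unions of closures of members of a countable basis of
$K$, omitting the empty set. Every neighborhood of a set $S\in\cS$ contains some $K_a\supset S$. Let $h_p$ be as in
lemma~\ref{l.entropy}. For $a,p\in\N$, $c\in\Q$ and $\cN\in\mathfrak N$, the set
$$
\cC(a,p,c,\cN)=\{(\nu,K_a);\ \nu\in\cN,\ \nu(K_a)=1,\ h_p(\nu)\ge c\}
$$
is compact. We require $A$ to satisfy proposition~\ref{p.main} for each of these sets on which $\nu(\Per)\le1/10$. We also
require it to satisfy lemma~\ref{l.periodic} for the set of periodic measures in each $K_a$. These are countably many
generic conditions.

\begin{claim}
Let $\mu$ be an ergodic measure on $K_a$ such that $\lambda_i(A,\mu)>\lambda_{i+1}(A,\mu)$ and $\supp\mu$ is not
$i$-dominated. For each $p$ there are ergodic measures $\mu_n\to\mu$ on $K_a$, with $L(A,\mu_n)\to L(A,\mu)$ and
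$h_p(\mu_n)\to h_p(\mu)$, each of which is periodic or has $i$-dominated support.
\end{claim}

To prove the claim, suppose first that there are measures $\nu_n\to\mu$ on $K_a$ with $\liminf h_p(\nu_n)\ge h_p(\mu)$ and
$\nu_n(\Per)>1/10$. By lemma~\ref{l.components}, $\mu$ is a limit of periodic measures on $K_a$ along which $h_p$ converges
to $h_p(\mu)$. Since $h_p$ vanishes on periodic measures, $h_p(\mu)=0$. Then lemma~\ref{l.periodic} provides the $\mu_n$.

Otherwise there is a neighborhood $\cN\in\mathfrak N$ of $\mu$ such that $\nu(\Per)\le1/10$ on $\cC(a,p,c,\cN)$ for all
rational $c<h_p(\mu)$ close enough to $h_p(\mu)$. The set $K_a$ is not $i$-dominated, so proposition~\ref{p.main} applies
to $\mu$ for each such $c$. A diagonal argument yields measures $\nu_n\to\mu$ on $K_a$ with
$$
L(A,\nu_n)\to L(A,\mu),\qquad\liminf h_p(\nu_n)\ge h_p(\mu),\qquad\nu_n(D_i(A))\ge\tfrac1{100}.
$$
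Apply lemma~\ref{l.components} to the functions $L(A,\cdot)$ and $h_p$, with $E=D_i(A)\cap K_a$. Almost every orbit of an
ergodic measure is dense in its support, so the resulting measures $\mu_n$ have $i$-dominated support. The claim is proved.

\smallskip

Now let $\mu$ be any ergodic measure. Fix $p\in\N$, $\delta>0$, an open set $U\supset\supp\mu$, and an open neighborhood of
$\mu$ in $\cM$. Let $\cE$ be the set of ergodic measures $\nu$ in that neighborhood such that
$$
\supp\nu\subset U,\qquad\max_j|\lambda_j(A,\nu)-\lambda_j(A,\mu)|<\delta,\qquad h_p(\nu)>h_p(\mu)-\delta .
$$
It is enough to find a dominated measure in $\cE$. Indeed, we can then let $p\to\infty$ and shrink the other data. The
entropy bound follows from $h\ge h_p$. The supports converge because the support is lower semicontinuous in the measure
and $U$ shrinks to $\supp\mu$.

The set $\cE$ contains $\mu$. Choose $\nu\in\cE$ so that the number of indices $j$ for which $\supp\nu$ is $j$-dominated is
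as large as possible. If $\nu$ is dominated, we are done. If not, there is $i$ such that
$\lambda_i(A,\nu)>\lambda_{i+1}(A,\nu)$ and $\supp\nu$ is not $i$-dominated. By robustness we can take $K_a$, with
$\supp\nu\subset K_a\subset U$, that is $j$-dominated whenever $\supp\nu$ is. The claim, applied to $\nu$, gives a measure
$\nu'\in\cE$ on $K_a$ that is periodic or has $i$-dominated support. The second alternative contradicts the choice of $\nu$.
So $\nu'$ is periodic, and therefore dominated.
\end{proof}

\begin{thebibliography}{BDV}

\bibitem[ABC]{ABC}
F.~Abdenur, C.~Bonatti, S.~Crovisier.
Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms.
\textit{Israel J.\ Math.\ }183 (2011), 1--60.

\bibitem[AB]{AB}
A.~Avila, J.~Bochi.
A uniform dichotomy for generic $\SL(2,\R)$ cocycles over a minimal base.
\textit{Bull.\ Soc.\ Math.\ France} 135 (2007), 407--417.

\bibitem[ABD]{ABD}
A.~Avila, J.~Bochi, D.~Damanik.
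Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators.
\textit{J.\ Eur.\ Math.\ Soc.\ }14 (2012), 61--106.

\bibitem[B1]{B1}
J.~Bochi.
Genericity of zero Lyapunov exponents.
\textit{Ergodic Theory Dynam.\ Systems} 22 (2002), 1667--1696.

\bibitem[B2]{B2}
J.~Bochi.
Generic linear cocycles over a minimal base.
\textit{Studia Math.\ }218 (2013), 167--188.

\bibitem[B3]{B3}
J.~Bochi.
An isolated Lyapunov exponent.
arXiv:2503.23054.

\bibitem[BG]{BG}
J.~Bochi, N.~Gourmelon.
Some characterizations of domination.
\textit{Math.\ Z.\ }263 (2009), 221--231.

\bibitem[BV]{BV}
J.~Bochi, M.~Viana.
The Lyapunov exponents of generic volume-preserving and symplectic maps.
\textit{Ann.\ of Math.\ }161 (2005), 1423--1485.

\bibitem[BDV]{BDV}
C.~Bonatti, L.~J.~D\'{\i}az, M.~Viana.
\textit{Dynamics Beyond Uniform Hyperbolicity}.
Springer, 2005.

\bibitem[Bw]{Bw}
R.~Bowen.
\textit{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}.
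Lecture Notes in Math.\ 470, Springer, 1975.

\bibitem[DL]{DL}
D.~Damanik, D.~Lenz.
Uniformity aspects of $\SL(2,\R)$ cocycles and applications to Schr\"odinger operators
defined over Boshernitzan subshifts.
arXiv:2207.12153.

\bibitem[D]{D}
T.~Downarowicz.
Entropy structure.
\textit{J.\ Anal.\ Math.\ }96 (2005), 57--116.

\bibitem[Kal]{Kal}
B.~Kalinin.
Liv\v{s}ic theorem for matrix cocycles.
\textit{Ann.\ of Math.\ }173 (2011), 1025--1042.

\bibitem[Kat]{Kat}
A.~Katok.
Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
\textit{Publ.\ Math.\ IH\'ES} 51 (1980), 137--173.

\bibitem[L]{L}
E.~Lindenstrauss.
Mean dimension, small entropy factors and an embedding theorem.
\textit{Publ.\ Math.\ IH\'ES} 89 (1999), 227--262.

\bibitem[LW]{LW}
E.~Lindenstrauss, B.~Weiss.
Mean topological dimension.
\textit{Israel J.\ Math.\ }115 (2000), 1--24.

\bibitem[P]{P}
R.~R.~Phelps.
\textit{Lectures on Choquet's Theorem}, 2nd edition.
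Lecture Notes in Math.\ 1757, Springer, 2001.

\bibitem[Sc]{Sc}
S.~J.~Schreiber.
On growth rates of subadditive functions for semiflows.
\textit{J.\ Differential Equations} 148 (1998), 334--350.

\bibitem[Si]{Si}
K.~Sigmund.
Generic properties of invariant measures for Axiom A diffeomorphisms.
\textit{Invent.\ Math.\ }11 (1970), 99--109.

\end{thebibliography}
\end{document}
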